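\documentclass{amsart}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sliding loops to infinity in the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quartic upper bound on the Dehn function at
infinity of the mapping class group, due to Abrams, Brady, Dani, Duchin and
Young in genus at least five. The proof works in genus at least three.
\end{abstract}

\maketitle

The Dehn function at infinity records how much area it takes to fill a loop
when the loop and the disk must both stay far from a basepoint. For mapping
class groups of genus at least $5$, Abrams, Brady, Dani, Duchin and Young
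\cite[Theorem 3.3]{filling} proved that a loop of length $l$ outside the ball
of radius $r$ bounds a disk of area at most $cr^2l^2$ outside the ball of radius
$r/c$. Adapting their work on right-angled Artin groups \cite{pushing}, they
push the $2$-cells of a filling out of the ball along Dehn twists that commute
with the relators. They then reconnect the cells by strips, triangulate the
holes left at the vertices, and fill the triangles using an isoperimetric
inequality for the complement of a Euclidean ball. By a related construction,
Mihalik \cite{mihalik} proved simple connectivity at infinity for the mapping
class groups of closed surfaces of genus at least $3$, a statement that involves
no bound on area.

In this note we move only vertices and edges. A pigeonhole choice replaces each
edge by an explicit detour that can slide along any of three twists without
meeting the ball. One observation then supplies every disk: a loop that can
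slide far enough away may be filled there with no regard to the ball. No
triangulation of holes or Euclidean filling inequality is needed, and we obtain
the bound $cr^2l^2$ for all $r\ge1$ and in every genus $g\ge3$.

The idea of pushing along a common commuter comes from \cite{filling}, as does
the choice of outside tools: the Gervais presentation, automaticity, and the
undistortedness of groups of commuting twists. The commutation conditions of
Lemma~\ref{lem:twists} are those of \cite[Theorem 1.1]{mihalik}, where they are
verified for closed surfaces of genus at least $3$. The half-space observation
in Lemma~\ref{lem:detours}(2) is a quantitative version of
\cite[Lemma 3.3]{mihalik}.

\section{Notation}

Let $S$ be an oriented surface of genus $g\ge3$ with $p\ge0$ boundary components
or punctures. Its mapping class group $\Mod(S)$ fixes the boundary and the
punctures pointwise (but see Remark~\ref{rem:permute}). Let $X$ be the Cayley
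$2$-complex of the presentation in the next section, and let $d$ be the word
metric on its vertices. We write $B_r$ for the set of vertices at distance at
most $r$ from the identity.

Paths are edge paths, fillings are van Kampen diagrams, and area counts
$2$-cells. A path or filling is \emph{$r$-avoidant} if it has no vertex in
$B_r$. (Using balls in a path metric on all of $X$ would change only the
constant in the theorem.) Constants implied by $O(\cdot)$ depend only on $S$.

\section{Three twists in the Gervais presentation}

Suppose first that $S$ has no punctures. View it as a torus $T$ with $2g-2+p$
holes, to which $g-1$ tubes have been attached along pairs of holes. Gervais
\cite[Theorem 1 and Figure 1]{gervais} gives a finite presentation of $\Mod(S)$
whose generators are Dehn twists of two kinds.
\begin{itemize}
\item The twists $b$, $a_j$ and $c_{j,k}$ are about curves in $T$. The curve of
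$b$ is a longitude of $T$. The $c_{j,k}$ include the twists about all boundary
curves of $T$, and $c_{2i-1,2i}$ is the twist about one end of the $i$th tube.
\item The twists $b_1,\dots,b_{g-1}$ are about curves disjoint from one another
and from the curve of $b$. The curve of $b_i$ runs through the $i$th tube and
no other.
\end{itemize}
The relations are $st=ts$ for generators whose curves are disjoint up to
isotopy, $sts=tst$ for generators whose curves cross once, the handle relations
$c_{2i-1,2i}=c_{2i,2i+1}$, and the star relations
$c_{i,j}c_{j,k}c_{k,i}=(a_ia_ja_kb)^3$ for certain triples $(i,j,k)$, where
$c_{j,j}=1$. To turn a boundary component into a puncture, add the twist about
it as a one-letter relator \cite[Proposition 3.19]{primer}.

When we say that two generators \emph{commute}, we mean that they are equal or
that their commutator is a relator. We use the same word for their inverses. Put
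\[
h_1=c_{1,2},\qquad h_2=c_{3,4},\qquad h_3=b.
\]
These are twists about three disjoint curves whose union does not separate $S$.
In particular, they commute with one another.

\begin{lemma}[Three twists suffice]\label{lem:twists}
Every generator commutes with at least two of $h_1,h_2,h_3$. For every relator,
one of $h_1,h_2,h_3$ commutes with all of its letters.
\end{lemma}

\begin{proof}
The twist $h_1$ commutes with every generator except $b_1$, the twist $h_2$
with every generator except $b_2$, and $h_3$ with both $b_1$ and $b_2$. This
gives both claims, because the only relator involving both $b_1$ and $b_2$ is
their commutator.
\end{proof}

For $u\in\Z^3$, write $h^u=h_1^{u_1}h_2^{u_2}h_3^{u_3}$ and
$\|u\|=|u_1|+|u_2|+|u_3|$. We use two standard facts, which hold for a suitable
constant $C\ge1$.
\begin{itemize}
\item[(U)] For every vertex $x$ and every $u\in\Z^3$, we have
$\|u\|\le C\,d(x,xh^u)$.
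\item[(A)] A loop of length at most $L$ based at $y$ has a filling of area at
most $CL^2$ whose vertices lie within distance $CL$ of $y$.
\end{itemize}
Fact (U) says that the group generated by our three twists is undistorted
\cite{flm}; see also \cite[Theorem 6.12]{mm}. Fact (A) holds because $\Mod(S)$
is automatic \cite{mosher}. Both of its bounds are met by the usual diagram
\cite[Theorem 2.3.12]{wordproc}, in which combing paths of length $O(L)$ join
$y$ to the vertices of the loop, and consecutive paths span ladders of bounded
width.

\begin{remark}\label{rem:permute}
The argument also covers the group in which punctures may be permuted. Add as
generators half twists in a disk in $T$ that contains the punctures and misses
the curves of $b$ and the $b_i$. Add their commutators with the $h_i$ and $b_i$
as relators. The remaining relators of this finite extension can be written
without the $b_i$, since $b$, the $a_j$ and the $c_{j,k}$ generate $\Mod(T)$ by
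the genus one case of Gervais's theorem. So Lemma~\ref{lem:twists} holds with
the same proof, and (U) and (A) pass to finite extensions.
\end{remark}

\section{Filling loops by sliding}

Fix $r\ge1$ and set $\rho=r/(12C)$. A \emph{direction} is one of the six letters
$h_i^{\pm1}$. A direction $t$ is \emph{blocked} at a vertex $y$ if the ray
$y,yt,yt^2,\dots$ meets $B_\rho$. It is blocked along a path if it is blocked at
some vertex of the path.

\begin{lemma}[Sliding]\label{lem:slide}
Let $\lambda$ be a loop of length at most $L$, where $L\ge r$. Suppose that some
direction $t$ commutes with every letter of $\lambda$ and is not blocked along
$\lambda$. Then $\lambda$ has a $\rho$-avoidant filling of area $O(L^2)$.
\end{lemma}

\begin{proof}
Let $y$ be the basepoint of $\lambda$, let $R=\rho+CL$, and let $N=O(L)$ be the
least integer greater than $2CR$. By (U) we have $d(y,yt^N)>2R$, so
$yt^k\notin B_R$ for $k=0$ or for $k=N$. Consider the loop at $yt^k$ with the
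same label as $\lambda$. The filling of this loop given by (A) is
$\rho$-avoidant, by the choice of $R$. The two loops are joined by a cylinder of
at most $kL$ commutator squares. Its vertices are the $vt^j$ with $v$ on
$\lambda$ and $0\le j\le k$, so it is $\rho$-avoidant too.
\end{proof}

To find unblocked paths, we attach to each vertex $x$ the set
\[
E_x=\{u\in\Z^3: xh^u\in B_\rho\}.
\]
By (U), any $u,v\in E_x$ satisfy $\|u-v\|\le 2C\rho=r/6$. Call an integer
\emph{safe for $x$} if it is not a coordinate of any point of $E_x$. Moving
along a ray changes only one coordinate, so:
\begin{equation}\label{eq:safe}
\text{if two coordinates of $u$ are safe for $x$, no direction is blocked at $xh^u$.}
\end{equation}
At most $3(r/6+1)\le 7r/2$ integers are unsafe for a given vertex. Hence for any
two vertices, some integer in $[0,7r]$ is safe for both. For each vertex $x$,
choose a safe integer $n_x\in[0,7r]$ and put $\bar x=xh^{(n_x,n_x,n_x)}$.

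\begin{lemma}[Detours]\label{lem:detours}\leavevmode
\begin{enumerate}
\item Let $e$ be an edge from $x$ to $y$ with label $s$. There is a path
$\bar e$ from $\bar x$ to $\bar y$ of length $O(r)$, spelled with $s$ and the
$h_i^{\pm1}$, along which no direction is blocked.
\item Let $x\notin B_r$. There is a path $\tau_x$ from $x$ to $\bar x$ of length
$O(r)$, spelled with the $h_i$, along which at most one direction is blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=n_x$, and describe the vertex $xh^u$ by its coordinates $u$.

(1) By Lemma~\ref{lem:twists}, $s$ commutes with two of the twists, say $h_1$
and $h_2$. Choose $m\in[0,7r]$ safe for both $x$ and $y$. The three straight
segments
\[
(n,n,n)\to(m,n,n)\to(m,m,n)\to(m,m,0)
\]
lead from $\bar x$ to $xh_1^mh_2^m$. On each segment the two constant
coordinates are safe, so no direction is blocked, by \eqref{eq:safe}. In the
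same way, join $\bar y$ to $yh_1^mh_2^m=xh_1^mh_2^ms$. An edge labeled $s$
connects the ends of these two paths.

(2) Let $\tau_x$ be the path
\[
(0,0,0)\to(n,0,0)\to(n,n,0)\to(n,n,n),
\]
with the coordinates ordered as follows. If $E_x$ is empty, nothing is blocked
and any order will do. Otherwise take $u\in E_x$. Since $\|u\|>r-\rho>r/2$, we
can order the coordinates so that $|u_3|>r/6$. Then all of $E_x$ lies strictly
on one side of the plane $\Z^2\times\{0\}$. The first two segments lie in this
plane, so the only direction that can be blocked along them is the one of
$h_3^{\pm1}$ that points to that side. Along the last segment nothing is
blocked, by \eqref{eq:safe}.
\end{proof}

\begin{theorem}[Quartic filling at infinity]\label{thm:main}
Let $S$ have genus at least $3$ and any number of punctures or boundary
components. There is a constant $c>0$ such that, for all $r\ge1$, every
$r$-avoidant loop of length $l$ in $X$ has an $\frac rc$-avoidant filling of
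area at most $cr^2l^2$.
\end{theorem}

\begin{proof}
Fix a detour $\bar e$ for each edge $e$ of $X$, and use the reversed detour for
the reversed edge. Let $\gamma$ be the given loop, and let $\bar\gamma$ be the
loop obtained by replacing its edges with their detours.

\emph{Step 1: Filling $\bar\gamma$.} The detours of the edges around any
$2$-cell form a loop of length $O(r)$ along which no direction is blocked. This
loop is spelled with the letters of one relator and the $h_i^{\pm1}$, so by
Lemma~\ref{lem:twists} some $h_i$ commutes with all its letters. By
Lemma~\ref{lem:slide}, it has a $\rho$-avoidant filling of area $O(r^2)$. Now
use (A) to fill $\gamma$ with at most $Cl^2$ cells. Replace each edge of this
diagram by its detour, and each $2$-cell by the filling just found. The result
is a $\rho$-avoidant filling of $\bar\gamma$ of area $O(r^2l^2)$.

\emph{Step 2: Joining $\gamma$ to $\bar\gamma$.} For an edge $e$ of $\gamma$
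from $x$ to $y$, the loop $e\,\tau_y\,\bar e^{\,-1}\tau_x^{-1}$ has length
$O(r)$. It is spelled with the label of $e$, its inverse, and the $h_i^{\pm1}$,
so at least four directions commute with all its letters. Each of its vertices
lies on $\tau_x$, $\tau_y$ or $\bar e$, so at most two directions are blocked
along it. By Lemma~\ref{lem:slide}, it has a $\rho$-avoidant filling of area
$O(r^2)$. These $l$ fillings fit together along the paths $\tau_x$ into an
annulus from $\gamma$ to $\bar\gamma$.

Together the two steps fill $\gamma$ with area $O(r^2l^2)$ outside $B_\rho$,
where $\rho=r/(12C)$. Any sufficiently large $c\ge12C$ therefore works.
\end{proof}

A positive lower bound on $r$ is necessary, and implicit in \cite{filling},
since $cr^2l^2$ tends to $0$ with $r$. Taking $l=O(r)$ in the theorem gives
$\Div^1(\Mod(S))\preceq r^4$ for $g\ge3$, in the notation of \cite{pushing}.
Behrstock and Dru\c{t}u \cite{bd} proved a cubic lower bound. The argument here
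spends area $O(r^2)$ on each $2$-cell and does not narrow the gap between the
two exponents.

\end{document}
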